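\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\PuT}{\mathcal{P}_u(\mathcal{T}_*)}
\newcommand{\Gn}{G^{(n)}}
\newcommand{\mn}{m^{(n)}}
\newcommand{\barmn}{\overline{m}_n}
\newcommand{\bA}{\bar{A}}
\newcommand{\nat}{\mathsf{nats}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Efficient Universal Lossless Compression of Sparse Graphs and Heavy--Tailed Sparse Graphs without Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

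\begin{document}
\maketitle

\begin{abstract}
Large networks are usually sparse, but their average degree may either stay bounded or grow. Delgosha and Anantharam gave a lossless compression method that is optimal on a per-edge basis both for locally convergent graph sequences and for sparse random graphs generated by an $L^2$ graphon. It must be told how fast the average degree grows, and it uses exhaustive search. We give a method that needs no side information, applies to every integrable graphon, and runs in deterministic polynomial time or randomized near-linear time. On every individual graph of large average degree, it compresses as well as the best block model with a bounded number of blocks. We also prove a strong converse. Finally, without a bound on the running time, one code has vanishing redundancy per edge for every $L\log L$ graphon at every density, and the class $L\log L$ cannot be replaced by a larger moment class.
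\end{abstract}

\section{Introduction}
\label{sec:intro}

Web graphs, social networks and biological networks are large enough for their storage to be a concern, and there is seldom a trusted model for them. This makes universal compression a natural goal. For a sparse graph with $n$ vertices and $m$ edges, the leading term $m\log(n^2/m)$ of the description length is attained by simply encoding the edge set. Structure such as communities or an uneven degree distribution appears in the next term, of order $m$. We therefore ask for optimality \emph{on a per-edge basis}, meaning up to $o(m)$.

One line of earlier work fixes a random graph model and studies its entropy. Choi and Szpankowski treated unlabeled Erd\H{o}s--R\'enyi graphs \cite{CS}, Abbe treated stochastic block models \cite{Abbe}, and Skeja and Olhede studied the entropy of graphon models \cite{SO}. Description length is also used as a criterion for fitting block models \cite{Peixoto,RBN}.

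A second line seeks universal codes. For sequences converging in the local weak sense, Delgosha and Anantharam showed that the entropy of Bordenave and Caputo \cite{BC}, called the BC entropy, is the optimal rate \cite{DA20}. They later attained it with low complexity \cite{DA23}. Bhatt, Wang, Wang and Wang gave a polynomial-time code for stochastic block models \cite{BWWW}. When the average degree grows, their guarantee concerns the leading term only.

The closest work is \cite{DA21}. Its main result, Theorem~9 there, is a code that attains the BC entropy on locally convergent sequences and the rate $1-\Ent(W)$ on sparse $W$-random graphs of density $\rho_n$. That result has three restrictions. The encoder must know a sequence $a_n\to\infty$ with $n\rho_n\ge a_n$. The graphon must be in $L^2$. The encoder searches through exponentially many vertex partitions.

We remove all three restrictions in Theorem~\ref{thm:main}, and extend the graphon guarantee from random graphs to every sequence of diverging average degree that converges in the cut metric. The side information is the easy part, since an encoder can try two codes and keep the shorter word. The main work is Theorem~\ref{thm:individual}, which says that an efficient code competes with all $k$-block models on \emph{every} graph. It is in the spirit of the guarantee of Ziv and Lempel for individual sequences \cite{ZL}. We then ask for the most one could want in the graphon setting: redundancy $o(1)$ per edge for all graphons and all densities. Theorems~\ref{thm:all} and~\ref{thm:sharp} show that this is achievable for $L\log L$ and for no larger moment class. Our code for the full range of densities is not efficient when the average degree is bounded, and Remark~\ref{rem:KS} explains why an efficient one is not expected.

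Our encoder refines a vertex partition along cuts, as in the weak regularity lemma of Frieze and Kannan \cite{FK}, and finds the cuts with the algorithm of Alon and Naor \cite{AN}. Entropy was used as the potential in regularity arguments by Tao \cite{Tao}. Recently Mehrdad used a potential of this type to prove a weak regularity lemma for graphons that are upper regular in $L\log L$ \cite{Mehrdad}. We need no regularity hypothesis, because our potential is the code length itself: if the process never reaches a regular partition, it has already saved more than any competitor could.

The paper is organized as follows. Section~\ref{sec:prelim} collects background, Section~\ref{sec:results} states the results, and Section~\ref{sec:scheme} describes the code. Sections~\ref{sec:lwc}, \ref{sec:block} and~\ref{sec:graphon} analyze it for local weak limits, individual graphs and graphons. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:all} treats general densities. The appendices contain the near-linear time cut search and the counterexample beyond $L\log L$.

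We use the following notation. Logarithms are natural, $\log_+x:=\max\{0,\log x\}$, $0\log0:=0$, and $H_b$ is the binary entropy function. We put $[n]:=\{1,\dots,n\}$ and $L:=\lceil\log_2n\rceil$, where $n\ge2$. For a binary word $x$, $\nat(x)$ is its length times $\log 2$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Preliminaries}
\label{sec:prelim}

Let $\mG_n$ be the set of simple graphs on $[n]$. For $G\in\mG_n$ we write $A$ for the adjacency matrix, $m$ for the number of edges, $d_u$ for the degrees, and $\rho(G):=2m/n^2$ for the density. The graph $\Gn$ has $\mn$ edges. Sums over $e$ run over unordered pairs of distinct vertices, and sums over $u,v$ run over all of $[n]^2$.

\subsection{Local Weak Convergence and the BC Entropy}

Let $U(G)$ be the law of the isomorphism class of the component of a uniformly chosen root in $G$. We write $U(\Gn)\Rightarrow\mu$ if, for every radius, the law of the ball around the root converges to its law under $\mu$. Let $\PuT$ be the set of unimodular laws on locally finite rooted trees, and let $\deg(\mu)$ be the expected degree of the root. For $0<\deg(\mu)<\infty$, the BC entropy \cite{BC} is
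\[
\Sigma(\mu):=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac{\log|\mG_{n,m_n}(\mu,\epsilon)|-m_n\log n}{n}.
\]
Here $m_n/n\to\deg(\mu)/2$, and $\mG_{n,m_n}(\mu,\epsilon)$ consists of the $G\in\mG_n$ with $m_n$ edges for which $U(G)$ is within L\'evy--Prokhorov distance $\epsilon$ of $\mu$.

Let $G_\Delta$ be obtained from $G$ by deleting every edge that has an endpoint of degree greater than $\Delta$. Let $\mu_\Delta$ be the law of the root component after the same operation is applied to $\mu$. For $\mu\in\PuT$ with $0<\deg(\mu)<\infty$, we have $\mu_\Delta\in\PuT$ and
\begin{equation}
\label{eq:usc}
\limsup_{\Delta\to\infty}\Sigma(\mu_\Delta)\le\Sigma(\mu);
\end{equation}
see \cite[Lemma 5.3]{BC} and \cite[Proposition 1]{DA21}. We use the following special case of the main theorem of \cite{DA23}.

\begin{thm}[\cite{DA23}]
\label{thm:DA}
There are a constant $a$ and lossless codes $f_{n,h,\delta}$ on $\mG_n$, given by one deterministic algorithm with integer parameters $h,\delta\ge1$, with the following properties. Let $\Gn$ have uniformly bounded degrees, and let $U(\Gn)\Rightarrow\nu\in\PuT$ with $\deg(\nu)>0$. For fixed $h$ and $\delta$, encoding and decoding $\Gn$ take time $O(nL^a)$, and
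\[
\inf_{h,\delta}\limsup_{n\to\infty}\frac{\nat(f_{n,h,\delta}(\Gn))-\mn\log n}{n}\le\Sigma(\nu).
\]
\end{thm}

\subsection{Graphons}

A graphon is a symmetric integrable function $W:[0,1]^2\to[0,\infty)$. Allowing other probability spaces gives nothing new \cite[Theorem 2.9]{BCCG}. We call $W$ normalized if $\int W=1$, and then set
\[
\Ent(W):=\int W\log W\in[0,\infty].
\]
Thus $\Ent(W)<\infty$ means $W\in L\log L$. The cut distance $\delta_\square(G/\rho(G),W)$ is the infimum, over couplings $\nu$ of the uniform laws on $[n]$ and $[0,1]$, of
\[
\sup_{S,T\subseteq[n]\times[0,1]}\left|\int_{S\times T}\Big(\frac{A_{uv}}{\rho(G)}-W(x,y)\Big)\,d\nu(u,x)\,d\nu(v,y)\right|.
\]

Let $X=(X_1,X_2,\dots)$ be i.i.d.\ and uniform on $[0,1]$. For a symmetric function $K$ and $e=\{u,v\}$, put $K_e:=K(X_u,X_v)$. We write $\Gn\sim\mG(n;\rho_nW)$ if, given $X$, each pair $e$ in $[n]$ is an edge independently with probability $p_e:=\min\{1,\rho_nW_e\}$. We denote the law of $\Gn$ by $P_n$ and its conditional law by $P_n(\cdot\mid X)$, and we put $\barmn:=\binom n2\rho_n$.

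We use standard facts about the U-statistic $\Un(K):=\binom n2^{-1}\sum_eK_e$; see \cite[Chapter 5]{Serfling}. If $K$ is integrable, then $\Un(K)$ is a reverse martingale and converges a.s.\ to $\int K$. Moreover,
\begin{equation}
\label{eq:var}
\operatorname{Var}\Un(K)\le\frac4n\int\Big(\int K(x,y)\,dy\Big)^2dx+\frac4{n^2}\int K^2.
\end{equation}
If $0\le K\le T$, Hoeffding's inequality bounds the probability that $|\Un(K)-\int K|>t$ by $2\exp(-2\lfloor n/2\rfloor t^2/T^2)$.

\subsection{Block Models and Cuts}

A partition $\Pi$ of $[n]$ divides the unordered pairs of vertices into \emph{cells}, according to the classes of their endpoints. If the cell $b$ contains $N_b$ pairs, of which $m_b$ are edges, put
\[
\mH(\Pi):=\sum_bN_bH_b(m_b/N_b),\qquad B_k(G):=\min_{\Pi:\,|\Pi|\le k}\mH(\Pi).
\]
Thus $B_k(G)$ is the smallest negative log-likelihood of $G$ among models with independent edges whose probabilities are constant on the cells of a partition into at most $k$ classes. The analogous quantity for the degree-corrected Poisson model of Karrer and Newman \cite{KN} is
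\begin{equation}
\label{eq:Dk}
D_k(G):=\inf\frac12\sum_{u,v}(\lambda_{uv}-A_{uv}\log\lambda_{uv}),\qquad\lambda_{uv}=\theta_u\theta_v\,\omega_{\sigma(u)\sigma(v)}.
\end{equation}
The infimum is over all $\sigma:[n]\to[k]$, all $\theta_u\ge0$, and all symmetric nonnegative matrices $\omega$.

For a matrix $R$, let $\|R\|_{\infty\to1}:=\max s^TRt$ over $s,t\in\{\pm1\}^n$. The maximum over $[-1,1]^n$ is the same.

\begin{thm}[\cite{AN}]
\label{thm:AN}
There are an absolute constant $c>0$ and a deterministic polynomial-time algorithm which, given a rational matrix $R$, finds sign vectors $s,t$ with $s^TRt\ge c\|R\|_{\infty\to1}$.
\end{thm}

\section{Problem statement and main results}
\label{sec:results}

A lossless code is an injective map from $\mG_n$ to nonempty binary words. We want prefix-free codes $f_n$ that depend on $n$ alone and are optimal on a per-edge basis in both frameworks.

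The code $f_n$ of Section~\ref{sec:scheme} computes two descriptions of the input, a \emph{local code} and a \emph{block code}, and outputs the shorter one after a flag bit. Proposition~5 of \cite{DA21} shows that no rule for splitting the edges can separate the two frameworks. This is no obstacle here, since $f_n$ never has to decide which framework applies. The local code gives the following bound, proved in Section~\ref{sec:lwc}.

\begin{prop}
\label{prop:lwc}
If $U(\Gn)\Rightarrow\mu\in\PuT$ with $0<\deg(\mu)<\infty$, then
\begin{equation}
\label{eq:lwc}
\limsup_{n\to\infty}\frac{\nat(f_n(\Gn))-\mn\log n}{n}\le\Sigma(\mu).
\end{equation}
\end{prop}

The block code gives a bound that assumes nothing about the graph. It is proved in Section~\ref{sec:block}.

\begin{thm}
\label{thm:individual}
For every $k\ge1$ and $\epsilon>0$ there is a constant $C(k,\epsilon)$ such that, for every $n$ and every $G\in\mG_n$,
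\begin{equation}
\label{eq:individual}
\nat(f_n(G))\le\min\{B_k(G),D_k(G)\}+\epsilon m+C(k,\epsilon)\,n.
\end{equation}
\end{thm}

The link with graphons is the next proposition, proved in Section~\ref{sec:graphon}.

\begin{prop}
\label{prop:graphon}
Let $W$ be a normalized graphon.
\begin{enumerate}
\item If $\delta_\square(\Gn/\rho(\Gn),W)\to0$, then
\[
\inf_k\limsup_{n\to\infty}\frac{D_k(\Gn)-\mn\log\frac1{\rho(\Gn)}}{\mn}\le1-\Ent(W).
\]
\item If $\Gn\sim\mG(n;\rho_nW)$ with $\rho_n\to0$ and $n\rho_n\to\infty$, then a.s.\ $\mn/\barmn\to1$ and
\[
\inf_k\limsup_{n\to\infty}\frac{D_k(\Gn)-\barmn\log\frac1{\rho_n}}{\barmn}\le1-\Ent(W).
\]
\end{enumerate}
\end{prop}

We can now state the main result.

\begin{thm}
\label{thm:main}
The codes $f_n$ use no side information and have the following properties.
\begin{enumerate}
\item If $U(\Gn)\Rightarrow\mu\in\PuT$ with $0<\deg(\mu)<\infty$, then \eqref{eq:lwc} holds.
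\item If $\mn/n\to\infty$ and $\delta_\square(\Gn/\rho(\Gn),W)\to0$ for a normalized graphon $W$, then
\[
\limsup_{n\to\infty}\frac{\nat(f_n(\Gn))-\mn\log\frac1{\rho(\Gn)}}{\mn}\le1-\Ent(W).
\]
\item If $W$ is any normalized graphon, $\rho_n\to0$, $n\rho_n\to\infty$ and $\Gn\sim\mG(n;\rho_nW)$, then
\[
\lim_{n\to\infty}\frac{\nat(f_n(\Gn))-\barmn\log\frac1{\rho_n}}{\barmn}=1-\Ent(W)\in[-\infty,1]\qquad\text{a.s.}
\]
\end{enumerate}
The encoder runs in deterministic polynomial time, and the decoder in deterministic time $(n+m)L^{O(1)}$. There is also a randomized encoder for the same decoder that uses $(n+m)L^{O(1)}$ arithmetic operations. It is lossless for every outcome, and it satisfies 1--3 almost surely.
\end{thm}

\begin{proof}
Part 1 is Proposition~\ref{prop:lwc}. In parts 2 and 3 we have $n=o(\mn)$, so the upper bounds follow from Theorem~\ref{thm:individual} and Proposition~\ref{prop:graphon} on letting $\epsilon\to0$. The lower bound in part 3 is Theorem~\ref{thm:converse} below. The running times are verified in Section~\ref{sec:scheme}. The randomized encoder uses the same local code, and on each input it satisfies \eqref{eq:individual} with probability at least $1-n^{-3}$. The Borel--Cantelli lemma finishes the proof.
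\end{proof}

The rate in part 1 is optimal by \cite[Theorem 4]{DA20}. For graphons, \cite[Theorem 11]{DA21} shows that no code achieves a smaller rate with probability one. The next theorem, proved in Section~\ref{sec:converse}, shows that no code does so with positive probability, even along a subsequence.

\begin{thm}
\label{thm:converse}
In the setting of part 3 of Theorem~\ref{thm:main}, every sequence of lossless codes $\tilde f_n$ satisfies
\[
\liminf_{n\to\infty}\frac{\nat(\tilde f_n(\Gn))-\barmn\log\frac1{\rho_n}}{\barmn}\ge1-\Ent(W)\qquad\text{a.s.}
\]
\end{thm}

For other densities the entropy has a different form, and we compare a code directly with the law of the graph. For $\Gn\sim\mG(n;\rho_nW)$, define the redundancy
\[
\mathcal R_n(\tilde f):=\nat(\tilde f_n(\Gn))+\log P_n(\Gn).
\]
Its mean is the expected length minus the Shannon entropy of $\Gn$. The next theorem is proved in Section~\ref{sec:all}.

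\begin{thm}
\label{thm:all}
There are prefix-free codes $f_n^*$, never more than one bit longer than $f_n$, with the following property. For every normalized $W$ with $\Ent(W)<\infty$ and every sequence $\rho_n\in(0,1]$ with $\barmn\to\infty$,
\[
\E\,\mathcal R_n(f^*)=o(\barmn).
\]
If $\barmn/\log^2n\to\infty$, then also $\mathcal R_n(f^*)=o(\barmn)$ a.s. If $n\rho_n\to\infty$, both conclusions hold for the polynomial-time codes $f_n$ themselves.
\end{thm}

When $\Ent(W)=\infty$, the limit $-\infty$ in Theorem~\ref{thm:main} says nothing about redundancy. In fact the moment condition in Theorem~\ref{thm:all} cannot be weakened, even for a code that knows $\rho_n$. The proof is in Appendix~\ref{app:sharp}.

\begin{thm}
\label{thm:sharp}
Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\Phi(t)=o(t\log t)$ as $t\to\infty$. Let $\rho_n\to0$ with $\liminf n\rho_n>0$, and let $\tilde f_n$ be any lossless codes. Then there is a normalized graphon $W$ with $\int\Phi(W)<\infty$ such that
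\[
\limsup_{n\to\infty}\frac{\mathcal R_n(\tilde f)}{\barmn}=\infty\quad\text{a.s.}\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\E\,\mathcal R_n(\tilde f)}{\barmn}=\infty.
\]
\end{thm}

\begin{rem}
\label{rem:KS}
We do not claim that $f_n^*$ is efficient, and there is an obstacle at bounded average degree. Take $\rho_n=d/n$. Let $W$ vanish on $q$ equal diagonal blocks and equal $q/(q-1)$ elsewhere, which gives the planted $q$-coloring model. Put $\gamma:=\frac d2\log\frac q{q-1}-\log q$. Each coloring has probability $q^{-n}$, so a code with redundancy $o(n)$ has length at most $m\log(n/d)+dn/2-\gamma n+o(n)$ with high probability. On the Erd\H{o}s--R\'enyi graph with edge probability $d/n$, every code has length at least $m\log(n/d)+dn/2-o(n)$ with high probability, by Lemma~\ref{lem:barron} below. If $\gamma>0$, the length therefore distinguishes the two models. For large $q$ this happens for some $d$ below the Kesten--Stigum threshold $(q-1)^2$, where efficient detection is conjectured to be impossible \cite{DKMZ}.
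\end{rem}

\section{Coding Scheme}
\label{sec:scheme}

Both codes are built from the following form of enumerative coding \cite{Cover}.

\begin{lem}
\label{lem:subset}
Given $N\le n^2$, the subsets of $[N]$ have a prefix-free code in which a set of size $x$ takes at most $\log\binom Nx+O(L+x/L)$ nats. Encoding and decoding take time $(x+1)L^{O(1)}$.
\end{lem}

\begin{proof}
Send $x$. Sort the set and cut it into consecutive groups of $L^2$ elements, the last possibly smaller. For each group, send its largest element using $O(L)$ bits. The other elements form a subset of known size in a known interval, and we send the rank of this subset. Different ranks give different $x$-subsets of $[N]$, so the product of the binomial coefficients involved is at most $\binom Nx$. There are at most $1+x/L^2$ groups, which gives the length bound. The rank of $z_1<z_2<\cdots$, numbered from zero, is $\sum_i\binom{z_i}{i}$. It has $O(L^3)$ bits and is inverted greedily by binary search.
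\end{proof}

\paragraph{The local code.}
For each $(\Delta,h,\delta)\in[L]^3$, encode $G_\Delta$ with $f_{n,h,\delta}$ and decode the result. Discard the triple if this takes more than $nL^{a+2}$ steps. For a surviving triple, form a word consisting of the triple, the length of $f_{n,h,\delta}(G_\Delta)$, that codeword, and two subsets encoded by Lemma~\ref{lem:subset}. The first subset is the set $S$ of endpoints of the deleted edges. The second is the set of deleted edges, among the pairs in $S$. The local code is the shortest such word. If no triple survives, $f_n$ uses the block code.

\paragraph{The block code.}
Send $m$, and stop if $m=0$. Otherwise round each degree down, keeping its $\lceil2\log_2L\rceil+1$ leading binary digits, and let $\Pi_0$ group the vertices by rounded degree. It has $O(L^3)$ classes, and $|d_u-d_v|\le d_u/L^2$ within a class.

For a partition $\Pi$ refining $\Pi_0$, let $\bA$ be the symmetric matrix with zero diagonal that equals $m_b/N_b$ on each cell $b$. Its row sum $\bar d_u$ is the average degree in the class of $u$. Hence
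\begin{equation}
\label{eq:degrees}
\sum_u|\bar d_u-d_u|\le 2m/L^2,\qquad\text{and $\bar d_u=0$ whenever $d_u=0$.}
\end{equation}
Put $R:=A-\bA$ and $r(\Pi):=\|R\|_{\infty\to1}/(4m)\in[0,1]$. A \emph{cut search} returns sign vectors $s,t$ such that
\begin{equation}
\label{eq:search}
s^TRt\ge c\,r(\Pi)^5m\qquad\text{whenever }r(\Pi)\ge1/L,
\end{equation}
with an absolute constant $c$. Theorem~\ref{thm:AN} is a deterministic cut search. Appendix~\ref{app:search} gives a randomized one that uses $(n+m)L^{O(1)}$ arithmetic operations and fails with probability at most $n^{-4}$.

Let $J:=\lfloor\min\{\sqrt{2m/n},L/8\}\rfloor$. For $0\le j<J$, run a cut search on $\Pi_j$, and obtain $\Pi_{j+1}$ by splitting each class according to the value of $(s_u,t_u)$. Then send the following:
\begin{enumerate}
\item the degree sequence, as an $(n-1)$-subset of $[2m+n-1]$;
\item the $2J$ sign vectors;
\item the edge set in each cell of $\Pi_J$, using Lemma~\ref{lem:subset}.
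\end{enumerate}
The decoder recovers $\Pi_J$ from the first two items, and then $G$ from the third. This works whatever the searches return. The partition $\Pi_J$ has $O(L^3n^{1/4})$ classes, and a pair can be converted to and from its index in a cell in time $L^{O(1)}$. Apart from the searches, both codes thus run in time $(n+m)L^{O(1)}$. The end of each field is determined by the preceding bits, so $f_n$ is prefix-free.

\begin{lem}
\label{lem:length}
For $m\ge1$ we have $\nat(f_n(G))\le\mH(\Pi_J)+O(n+\sqrt{mn}+m/L)$.
\end{lem}

\begin{proof}
The first item takes at most $n\log(e(1+2m/n))+O(n)$ nats, and the second takes $O(\sqrt{mn})$. Since $\log\binom Nx\le NH_b(x/N)$ and there are $O(L^6\sqrt n)$ cells, the third takes at most $\mH(\Pi_J)+O(L^7\sqrt n+m/L)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lwc}: Local Weak Convergence Analysis}
\label{sec:lwc}

Fix $\Delta$ so large that $\deg(\mu_\Delta)>0$. Whether an edge is deleted depends only on the degrees of its endpoints. Hence $U(\Gn_\Delta)\Rightarrow\mu_\Delta$, and $|S|/n$ converges to the probability $\eta_\Delta$ under $\mu$ that the root is an endpoint of a deleted edge. By local finiteness, $\eta_\Delta\to0$ as $\Delta\to\infty$.

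Suppose that $m_*>0$ edges are deleted. Using $|S|\le n$ and $x\log(y/x)\le y$, their cost is at most
\[
m_*\log\frac{e|S|^2}{2m_*}+O(L+m_*/L)\le m_*\log n+m_*\log\frac{C|S|}{m_*}+O(L)\le m_*\log n+C|S|+O(L).
\]
The final bound also holds when $m_*=0$. The set $S$ costs $nH_b(\eta_\Delta)+o(n)$. For fixed $h$ and $\delta$, the triple $(\Delta,h,\delta)$ survives for all large $n$. By Theorem~\ref{thm:DA}, the left side of \eqref{eq:lwc} is therefore at most $\Sigma(\mu_\Delta)+H_b(\eta_\Delta)+C\eta_\Delta$. Now let $\Delta\to\infty$ and apply \eqref{eq:usc}. \qed

\section{Proof of Theorem~\ref{thm:individual}: Block Model Analysis}
\label{sec:block}

We may assume $m\ge1$. The proof rests on two lemmas. The first says that a large cut shortens the code.

\begin{lem}
\label{lem:decrement}
If $\Pi'$ is obtained by splitting $\Pi$ along sign vectors $s$ and $t$, then
\[
\mH(\Pi)-\mH(\Pi')\ge\frac{(s^TRt)^2}{8m}.
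\]
\end{lem}

\begin{proof}
Let $\bA'$ be the matrix of cell averages for $\Pi'$. It has the same sum as $\bA$ on each cell of $\Pi$, so
\[
\mH(\Pi)-\mH(\Pi')=\sum_e\bA'_e\log\frac{\bA'_e}{\bA_e}+\sum_e(1-\bA'_e)\log\frac{1-\bA'_e}{1-\bA_e}.
\]
The second sum is at least $\sum_e(\bA_e-\bA'_e)=0$. Both $\bA/m$ and $\bA'/m$ are probability distributions on pairs. By Pinsker's inequality, the first sum is at least $(\sum_e|\bA'_e-\bA_e|)^2/(2m)$. Finally, $s_ut_v+s_vt_u$ is constant on each cell of $\Pi'$, and so $|s^TRt|=|s^T(\bA'-\bA)t|\le2\sum_e|\bA'_e-\bA_e|$.
\end{proof}

The second lemma says that a partition without large cuts competes with every $k$-block model. A small error in an edge count could cost a factor $\log n$ when the competitor has tiny classes. The degree condition \eqref{eq:degrees} prevents this.

\begin{lem}
\label{lem:compare}
There is an absolute constant $C_0\ge1$ such that, if $\Pi$ refines $\Pi_0$, then
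\[
\mH(\Pi)\le\min\{B_k(G),D_k(G)\}+C_0m\big(k^2\sqrt{r(\Pi)}+1/L\big).
\]
\end{lem}

\begin{proof}
Put $r:=r(\Pi)$ and $\psi(x):=-x\log x$. Since $\int_0^1(\psi')^2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:psi}
|\psi(x)-\psi(y)|\le\sqrt{|x-y|}\qquad(x,y\in[0,1]).
\end{equation}
Fix a partition $\Gamma$ with classes $V_1,\dots,V_{k'}$, where $k'\le k$. Let $n_i:=|V_i|$, and let $\sigma(u)$ be the index of the class of $u$.

\underline{Comparison with $B_k$.} For a cell $b$ of $\Gamma$, let $\bar m_b:=\sum_{e\in b}\bA_e$. Then $|\bar m_b-m_b|\le4mr$, and both families sum to $m$. By concavity,
\[
\mH(\Pi)=\sum_eH_b(\bA_e)\le\sum_bN_bH_b(\bar m_b/N_b).
\]
For $0\le x\le\min\{N,m\}$ we have
\begin{equation}
\label{eq:three}
NH_b(x/N)=x\log(N/m)+m\psi(x/m)+N\psi(1-x/N).
\end{equation}
We bound the change in each term when $x=m_b$ is replaced by $\bar m_b$. The second term changes by $O(m\sqrt r)$, by \eqref{eq:psi}. So does the third: use \eqref{eq:psi} if $N_b\le2m$, and otherwise use $|\psi'|\le1$ on $[1/2,1]$. If $b$ joins $V_i$ and $V_j$, then $\log N_b=\log n_i+\log n_j+O(1)$, also when $i=j$. The total change in the first term is therefore
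\[
\sum_u(\bar d_u-d_u)\log n_{\sigma(u)}+O(k^2mr),
\]
and the sum over $u$ is $O(m/L)$ by \eqref{eq:degrees}. Hence $\mH(\Pi)\le\mH(\Gamma)+O(k^2m\sqrt r+m/L)$.

\underline{Comparison with $D_k$.} Let $M_{ij}$ and $\bar M_{ij}$ be the sums of $A$ and $\bA$ over $V_i\times V_j$. Both families sum to $2m$, and $|M_{ij}-\bar M_{ij}|\le4mr$. Put $\theta_u:=d_u/\sum_jM_{\sigma(u)j}$, with $\theta_u:=0$ if $d_u=0$. In \eqref{eq:Dk} we may rescale the weights to sum to one on each class. Gibbs' inequality then shows that, for this $\sigma$, the infimum is attained at these $\theta_u$ and at $\omega=M$. Its value is
\begin{equation}
\label{eq:Dvalue}
m-\sum_ud_u\log\theta_u-\frac12\sum_{i,j}M_{ij}\log M_{ij}.
\end{equation}
On the other hand, $H_b(p)\le p-p\log p\le\lambda-p\log\lambda$ for all $\lambda\ge0$. Apply this with $p=\bA_{uv}$ and $\lambda=\theta_u\theta_v\bar M_{\sigma(u)\sigma(v)}$ to obtain
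\[
\mH(\Pi)\le m-\sum_u\bar d_u\log\theta_u-\frac12\sum_{i,j}\bar M_{ij}\log\bar M_{ij}.
\]
We have $|\log\theta_u|\le2L$ when $d_u>0$. By \eqref{eq:degrees}, the middle term differs from that of \eqref{eq:Dvalue} by $O(m/L)$. The last terms differ by $m\sum_{i,j}\big(\psi(\bar M_{ij}/2m)-\psi(M_{ij}/2m)\big)$, which is $O(k^2m\sqrt r)$ by \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
Assume $\epsilon\le1$. Put $B:=\min\{B_k(G),D_k(G)\}$ and $\delta:=(\epsilon/(4C_0k^2))^2$. Lemmas~\ref{lem:decrement} and~\ref{lem:compare} give
\begin{equation}
\label{eq:start}
\mH(\Pi_J)\le\dots\le\mH(\Pi_0)\le B+2C_0k^2m.
\end{equation}
Let $J_0=J_0(k,\epsilon)$ be large. If $J<J_0$, then $2m/n<J_0^2$ or $L<8J_0$. In either case $m\le C(k,\epsilon)n$, and \eqref{eq:individual} follows from \eqref{eq:start} and Lemma~\ref{lem:length}.

Suppose $J\ge J_0$, so that $L\ge8J_0\ge1/\delta$. If $r(\Pi_j)\le\delta$ for some $j<J$, then Lemma~\ref{lem:compare} gives
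\[
\mH(\Pi_J)\le\mH(\Pi_j)\le B+\epsilon m/4+C_0m/L.
\]
Otherwise, by \eqref{eq:search} and Lemma~\ref{lem:decrement}, every step lowers $\mH$ by at least $c\delta^{10}m$. Then \eqref{eq:start} gives $\mH(\Pi_J)\le B$ once $J_0$ is large. In both cases Lemma~\ref{lem:length} completes the proof, since $\sqrt{mn}\le m/J_0$ and $m/L\le m/J_0$.

With randomized searches, the same argument applies unless one of the $J\le L$ searches fails. This has probability at most $n^{-3}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:graphon}: Graphon Analysis}
\label{sec:graphon}

A \emph{step graphon} will mean a strictly positive graphon $F$ that is constant on the products of $k$ equal intervals $I_1,\dots,I_k$ partitioning $[0,1]$, for some $k$. Let $W_j$ be the average of $W$ over the dyadic squares of side $2^{-j}$. Then $W_j\to W$ a.e.\ and in $L^1$, so $\liminf\Ent(W_j)\ge\Ent(W)$ by Fatou's lemma. For $F=W_j+\eta$ with $\eta>0$, we have $\int(F-W\log F)\le1+\eta-\Ent(W_j)$. Therefore
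\begin{equation}
\label{eq:step}
\inf_F\int(F-W\log F)\le1-\Ent(W),
\end{equation}
where $F$ ranges over a countable family of step graphons.

\begin{proof}[Proof of part 1]
Fix $F$, and take couplings $\nu_n$ that witness the convergence. Put $\pi_{ui}:=n\,\nu_n(\{u\}\times I_i)$. Then $\sum_u\pi_{ui}=n/k$, and the sets $S=[n]\times I_i$ and $T=[n]\times I_j$ give
\[
\frac1{2\mn}\sum_{u,v}A_{uv}\pi_{ui}\pi_{vj}\longrightarrow\int_{I_i\times I_j}W.
\]
Choose the labels $\sigma(u)$ independently with laws $(\pi_{ui})_i$. In \eqref{eq:Dk}, take $\theta\equiv1$ and let $\omega$ be $\rho(\Gn)$ times the matrix of values of $F$. The expected value of the objective is
\[
\mn\Big(\log\frac1{\rho(\Gn)}+\int(F-W\log F)+o(1)\Big).
\]
This is an upper bound for $D_k(\Gn)$, and \eqref{eq:step} finishes the proof.
\end{proof}

For random graphs we use the following concentration bound repeatedly.

\begin{lem}
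\label{lem:bernstein}
Let $\Gn\sim\mG(n;\rho_nW)$, and let the weights $c_e\in[0,C\log n]$ be functions of $n$ and $X$. Put $S_n:=\sum_eA_ec_e$ and $\bar S_n:=\sum_ep_ec_e$. Then a.s.\ $S_n-\bar S_n=O(\sqrt{\bar S_n}\log n+\log^2n)$.
\end{lem}

\begin{proof}
Given $X$, the summands are independent and bounded by $C\log n$, and their total variance is at most $C\bar S_n\log n$. With a large enough implied constant, Bernstein's inequality bounds the probability of failure by $2n^{-2}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of part 2]
Write $\rho:=\rho_n$, and take $n$ so large that $1/n\le\rho<1$. For each fixed $M$, we eventually have $\min\{W_e,M\}\le p_e/\rho\le W_e$. The strong law for U-statistics and Lemma~\ref{lem:bernstein} thus give, for each bounded symmetric $K$,
\begin{equation}
\label{eq:lln}
\frac1{\barmn}\sum_eA_eK_e\longrightarrow\int WK\qquad\text{a.s.}
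\end{equation}
In particular, $\mn/\barmn\to1$.

Without a moment assumption, the fluctuations of $\mn\log(1/\rho)$ need not be $o(\barmn)$. We absorb them with the degree correction. Fix a step graphon $F$ and an integer $M\ge1$. Put
\[
g(x):=\int W(x,y)\,dy,\qquad\theta(x):=\max\{1,g(x)/M\},\qquad\theta_u:=\theta(X_u).
\]
Taking $\lambda_{uv}=\rho\,\theta_u\theta_vF(X_u,X_v)$ in \eqref{eq:Dk}, we get
\begin{equation}
\label{eq:Dbound}
D_k(\Gn)\le\frac12\sum_{u,v}\lambda_{uv}-\sum_eA_e\log F_e+S_n,\qquad S_n:=\sum_{u<v}A_{uv}\log_+\frac1{\rho\,\theta_u\theta_v}.
\end{equation}
Divide by $\barmn$. The first term converges a.s.\ to $\int\theta(x)\theta(y)F(x,y)\,dx\,dy$ by the ordinary strong law, and this tends to $\int F$ as $M\to\infty$. The second term converges to $-\int W\log F$ by \eqref{eq:lln}. In view of \eqref{eq:step}, it remains to prove that
\begin{equation}
\label{eq:hubs}
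S_n\le\barmn\log(1/\rho)+o(\barmn)\qquad\text{a.s.}
\end{equation}
By Lemma~\ref{lem:bernstein}, it is enough to prove this for the conditional mean $\bar S_n$.

For $j\ge1$, put $s_j:=\log2^{j+1}$ and
\[
K_{j,s}(x,y):=\min\{W(x,y),2^{j+1}\}\,\one{\theta(x)\theta(y)\le e^s},\qquad Y_{j,s}:=\sup_{n\ge2^j}\Big|\Un(K_{j,s})-\int K_{j,s}\Big|.
\]
If $2^j\le n<2^{j+1}$, then $1/\rho\le2^{j+1}$. Since $\int K_{j,s}\le1$, we obtain
\[
\frac{\bar S_n}{\barmn}\le\int_0^{\log(1/\rho)}\Un(K_{j,s})\,ds\le\log\frac1\rho+Z_j,\qquad Z_j:=\int_0^{s_j}Y_{j,s}\,ds.
\]
We have $\int K_{j,s}^2\le2^{j+1}$ and $\int K_{j,s}(x,y)\,dy\le g(x)\one{g(x)\le Me^s}$. Doob's $L^2$ inequality and \eqref{eq:var} therefore give
\[
\E Y_{j,s}^2\le C2^{-j}v(s),\qquad v(s):=1+\int g^2\,\one{g\le Me^s}.
\]
By the Cauchy--Schwarz inequality, $Z_j^2\le\int_0^{s_j}(1+s_j-s)^2Y_{j,s}^2\,ds$. Also, the sum of $(1+s_j-s)^22^{-j}$ over those $j$ with $s_j\ge s$ is at most $Ce^{-s}$. Hence
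\[
\sum_j\E Z_j^2\le C\int_0^\infty e^{-s}v(s)\,ds\le C\Big(1+M\int g\Big)<\infty.
\]
So $Z_j\to0$ a.s., which proves \eqref{eq:hubs}.
\end{proof}

\section{Proof of Converse (Theorem~\ref{thm:converse})}
\label{sec:converse}

We begin with a version of Barron's lemma \cite{Barron} that does not need the prefix condition.

\begin{lem}
\label{lem:barron}
Let $\tilde f_n$ be lossless, let $G$ be a random element of $\mG_n$, and let $P(\cdot\mid Y)$ be its conditional law given a random variable $Y$. Put $\xi:=\nat(\tilde f_n(G))+\log P(G\mid Y)$. Then $\E e^{-\xi}\le n^2$. In particular, $\xi\ge-4\log n$ with probability at least $1-n^{-2}$.
\end{lem}

\begin{proof}
We have $\E e^{-\xi}\le\sum_{G\in\mG_n}e^{-\nat(\tilde f_n(G))}$. This sum is largest when the shortest words are used. Those have length at most $\binom n2$, and each length contributes at most one. The last claim is Markov's inequality.
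\end{proof}

To prove Theorem~\ref{thm:converse}, we may assume that $\Ent(W)<\infty$. Again write $\rho:=\rho_n$, with $1/n\le\rho<1$. By Lemma~\ref{lem:barron} and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\begin{equation}
\label{eq:conv}
\nat(\tilde f_n(\Gn))+4\log n\ge-\log P_n(\Gn\mid X)\ge\sum_eA_e\log\frac1{p_e}+\sum_e(1-A_e)p_e.
\end{equation}
For fixed $M$, the last sum is eventually at least $\barmn\Un(\min\{W,M\})-\rho M\mn$. Letting $M\to\infty$ shows that it is at least $(1-o(1))\barmn$ a.s.

For the other sum, fix $\eta\in(0,1)$ and put $W^\eta:=\max\{W,\eta\}$. Use the weights $c_e:=\log_+(1/(\rho W^\eta_e))$, which are at most $\log(1/p_e)$. Here $\bar S_n=O(\barmn\log n)$, so Lemma~\ref{lem:bernstein} gives $S_n=\bar S_n+o(\barmn)$. Let $T:=\rho^{-1/4}$ and $W':=W\one{W\le T}$. Then
\[
\frac{\bar S_n}{\barmn}\ge\Un(W')\log\frac1\rho-\Un(W\log W^\eta).
\]
Since $T\le n^{1/4}$, Hoeffding's inequality shows that a.s.\ $|\Un(W')-\int W'|\le n^{-1/5}$ for all large $n$. Moreover,
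\[
\Big(1-\int W'\Big)\log\frac1\rho\le4\int_{W>T}W\log W\longrightarrow0.
\]
Thus
\begin{equation}
\label{eq:Wprime}
(\Un(W')-1)\log(1/\rho)\longrightarrow0\qquad\text{a.s.}
\end{equation}
Finally, $\Un(W\log W^\eta)\to\int W\log W^\eta$ a.s., and this integral tends to $\Ent(W)$ as $\eta\to0$. Substituting these estimates into \eqref{eq:conv} proves the theorem. \qed

\begin{rem}
When $\Ent(W)<\infty$, part 2 of Theorem~\ref{thm:main} is optimal as well. Indeed, $\E[\mn\mid X]/\barmn$ lies between $\Un(W')$ and $\Un(W)$, and
\[
\Un(W-W')\log(1/\rho)\le4\,\Un(W\log W\,\one{W>T})\longrightarrow0\qquad\text{a.s.},
\]
by the strong law applied at each fixed threshold. With \eqref{eq:Wprime} and Lemma~\ref{lem:bernstein}, this gives $(\mn-\barmn)\log(1/\rho)=o(\barmn)$. So the normalizations in parts 2 and 3 agree for $W$-random graphs, and these graphs converge a.s.\ to $W$ in the cut metric \cite[Theorem 2.14]{BCCG}.
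\end{rem}

\section{Proof of Theorem~\ref{thm:all}: General Densities}
\label{sec:all}

We use the classical method of coding with a countable mixture \cite{Davisson}. Let $F$ be a step graphon with rational values, let $\epsilon\in(0,1/2]$ be rational, and let $t\ge1$ be an integer. Denote by $Q_{F,\epsilon,t}$ the law of the graph in which, given $X$, the edges are independent with probabilities
\[
q_e:=(1-\epsilon)\min\{1,\rho'F_e\},\qquad\rho':=t\Big/\binom n2.
\]

\begin{lem}
\label{lem:approx}
Let $W$ and $\rho_n$ be as in Theorem~\ref{thm:all}, and let $t=\lceil\barmn\rceil$. For each $\epsilon$ there is an $F$ such that
\[
\Lambda_n:=\log\frac{P_n(\Gn\mid X)}{Q_{F,\epsilon,t}(\Gn\mid X)}
\]
satisfies $\limsup\E\Lambda_n/\barmn\le4\epsilon$. If $\barmn/\log^2n\to\infty$, then also $\limsup\Lambda_n/\barmn\le4\epsilon$ a.s.
\end{lem}

\begin{proof}
Take $F=W_j+\epsilon^2/2$, with its values rounded up by at most $\epsilon^2/4$ to make them rational. For large $j$ we have
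\[
\int(F-W)_+\le\epsilon^2,\qquad\int W\log_+(W/F)\le\epsilon.
\]
The first bound follows from $L^1$ convergence. In the second, the integrand tends to zero a.e.\ and is dominated by the integrable function $W\log_+(2W/\epsilon^2)$.

Note that $\rho'\ge\rho_n$ and $\rho'/\rho_n\to1$. Put $c_e:=\log_+(p_e/\min\{1,\rho'F_e\})$. Then $c_e\le\log_+(W_e/F_e)$ and $c_e=O(\log n)$. An edge contributes $\log(p_e/q_e)\le2\epsilon+c_e$ to $\Lambda_n$. Since $1-q_e\ge\epsilon$, a non-edge contributes at most $(q_e-p_e)_+/\epsilon$. Hence
\[
\Lambda_n\le\sum_eA_e(2\epsilon+c_e)+\frac{\barmn}{\epsilon}\big(\Un((F-W)_+)+o(1)\big).
\]
Given $X$, the first sum has mean at most $\barmn\Un\big(2\epsilon W+W\log_+(W/F)\big)$. Taking expectations proves the first claim. The strong law and Lemma~\ref{lem:bernstein} prove the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For prefix-free codes, the mean redundancy is nonnegative. Lemma~\ref{lem:barron} shows that a.s.\ the redundancy is eventually at least $-4\log n$. So only upper bounds are needed.

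Fix positive weights $w_{F,\epsilon}$ that sum to one, and take a Shannon code for the mixture
\[
\sum_{F,\epsilon}\sum_{t\ge1}\frac{w_{F,\epsilon}}{t(t+1)}\,Q_{F,\epsilon,t}.
\]
Let $f_n^*$ output a flag bit followed by the shorter of this codeword and that of $f_n$. Choose $F$ and $t$ as in Lemma~\ref{lem:approx}, and write $Q:=Q_{F,\epsilon,t}$. Then
\[
\mathcal R_n(f^*)\le\Lambda_n+\log Y_n+O(\log\barmn),\qquad Y_n:=\frac{P_n(\Gn)\,Q(\Gn\mid X)}{Q(\Gn)\,P_n(\Gn\mid X)}.
\]
Summing over graphs and integrating over $X$ gives $\E Y_n\le1$. Hence $\E\log Y_n\le0$, and a.s.\ $\log Y_n\le2\log n$ for all large $n$. The claims about $f_n^*$ follow from Lemma~\ref{lem:approx} on letting $\epsilon\to0$.

Now suppose that $n\rho_n\to\infty$. Given $X$, the law $Q$ is a block model with a fixed number $k$ of classes, so $B_k(\Gn)\le-\log Q(\Gn\mid X)$. Theorem~\ref{thm:individual} gives
\[
\mathcal R_n(f)\le\Lambda_n+\log Y_n'+\epsilon\mn+C(k,\epsilon)n,\qquad Y_n':=\frac{P_n(\Gn)}{P_n(\Gn\mid X)}.
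\]
Again $\E Y_n'\le1$. Also $n=o(\barmn)$ and $\E\mn\le\barmn$, and $\limsup\mn/\barmn\le1$ a.s.\ by Lemma~\ref{lem:bernstein}. We conclude as before.
\end{proof}

\appendix

\section{A Cut Search in Near-Linear Time}
\label{app:search}

Near-linear time weak regularity algorithms based on semidefinite programming were given by Jeronimo, Srivastava and Tulsiani \cite{JST}. Our matrix $R$ is not sparse, so we give a direct argument. It is a variant of matrix multiplicative weights \cite{AK}; the Lieb--Thirring inequality was used in this setting in \cite{ALO}. We count arithmetic operations on real numbers, including square roots. Only the resulting signs enter the codeword. We make no attempt to optimize the powers of $L$.

Let $\Pi$ refine $\Pi_0$ and have $O(\sqrt n)$ classes, and put $r:=r(\Pi)\ge1/L$. Multiplying a vector by $R$ takes $O(n+m)$ operations, if we first sum the vector over each class. Delete the isolated vertices, whose rows in $R$ vanish. Put
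\[
w_u:=d_u+\bar d_u,\qquad\pi_u:=\frac{w_u}{4m},\qquad N:=\diag(w)^{-1/2}R\diag(w)^{-1/2}.
\]
Then $\sum_u\pi_u=1$. Since $\sum_v|R_{uv}|\le w_u$, the operator norm of $N$ is at most one.

For $y\in[-1,1]^n$, the numbers $\phi_u:=(Ry)_u/w_u$ lie in $[-1,1]$. With products of vectors taken coordinatewise, $\|Ry\|_1/(4m)=\sum\pi_u|\phi_u|$ and $\|N(\sqrt\pi y)\|^2=\sum\pi_u\phi_u^2$. Therefore
\begin{equation}
\label{eq:l1l2}
\Big(\frac{\|Ry\|_1}{4m}\Big)^2\le\|N(\sqrt\pi y)\|^2\le\frac{\|Ry\|_1}{4m}\le1.
\end{equation}
The vectors $s:=\sign(Ry)$ and $t:=\sign(Rs)$ satisfy $s^TRt\ge\|Ry\|_1$. So it suffices to find $y\in[-1,1]^n$ with $\|Ry\|_1\ge cr^5m$.

\paragraph{The procedure.}
For each $\gamma\in\{1,\frac12,\frac14,\dots\}$ with $\gamma\ge1/(2L)$, put $K:=400/\gamma^3$, start with $D:=I$, and perform $100L/\gamma$ rounds. In each round let $Y:=DN^2D$, $v_u:=(Y^{2L})_{uu}$ and $\Psi:=\sum_uv_u$. For a uniform sign vector $z$, the vector $x:=Y^Lz$ satisfies $\E x_u^2=v_u$ and $\E x_u^4\le3v_u^2$. A round consists of three steps.
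\begin{enumerate}
\item Estimate each $v_u$ by the median $\hat v_u$ of $CL$ averages of $32$ independent samples of $x_u^2$. Put $\hat\Psi:=\sum_u\hat v_u$ and $H:=\{u:\hat v_u>K\pi_u\hat\Psi\}$. Abandon this $\gamma$ if $\hat\Psi=0$.
\item Put $b_u:=200K\pi_u\hat\Psi$. For each of $CL^6$ fresh samples $x$, let $\bar x_u:=x_u\one{x_u^2\le b_u}$, and record the candidate $y_u:=D_{uu}\bar x_u/\sqrt{b_u}\in[-1,1]$.
\item Multiply $D_{uu}$ by $1-1/L$ for each $u\in H$.
\end{enumerate}
Keep the candidate with the largest $\|Ry\|_1$. The total cost is $(n+m)L^{O(1)}$.

\paragraph{Analysis.}
Consider a value of $\gamma$ with $r/2\le\gamma\le r$. By the Chebyshev and Chernoff bounds, $v_u/2\le\hat v_u\le2v_u$ for all $u$ and all rounds, except with probability at most $n^{-4}/2$.

By \eqref{eq:l1l2}, there is a vector $\zeta$ with $|\zeta_u|=\sqrt{\pi_u}$ and $\|N\zeta\|\ge\gamma$. In each round $\sum_{u\in H}\pi_u\le1/K$. Thus, at all times,
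\[
\|(I-D)\zeta\|^2\le\sum_u\pi_u(1-D_{uu})\le\frac{100L}{\gamma}\cdot\frac1{LK}=\frac{\gamma^2}4.
\]
It follows that $\|ND\zeta\|\ge\gamma/2$. So the top eigenvalue $\lambda=\|ND\|^2$ of $Y$ is always at least $\gamma^2/4$.

The Lieb--Thirring inequality \cite{LT} states that $\tr(EYE)^p\le\tr(E^{2p}Y^p)$ for positive semidefinite $E,Y$ and $p\ge1$. Apply it with $p=2L$ and with $E$ the diagonal matrix that updates $D$. It shows that a round lowers $\Psi$ by at least $(1-e^{-4})\sum_{u\in H}v_u$. If every round had $\sum_{u\in H}v_u\ge\Psi/16$, we would get
\[
(\gamma^2/4)^{2L}\le n\exp\Big(-\frac{100L}{17\gamma}\Big).
\]
This is false, because $\log n\le L$ and $\log(2/\gamma)\le1/\gamma$. Hence some round has $\sum_{u\in H}v_u<\Psi/16$.

Consider that round. For $u\notin H$ we have $v_u\le b_u/100$, and so $\E(x_u-\bar x_u)^2\le3v_u^2/b_u\le0.03\,v_u$. Consequently $\E\|x-\bar x\|^2\le\Psi/9$. By the power mean inequality,
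\[
\E\|NDx\|^2=\tr Y^{2L+1}\ge\Psi(\Psi/n)^{1/(2L)}\ge\lambda\Psi/2.
\]
The triangle inequality now gives $(\E\|ND\bar x\|^2)^{1/2}\ge(2^{-1/2}-\frac13)\sqrt{\lambda\Psi}\ge\frac13\sqrt{\lambda\Psi}$. Since $\sqrt\pi y=D\bar x/(200K\hat\Psi)^{1/2}$ and $\hat\Psi\le2\Psi$, we obtain from \eqref{eq:l1l2} that
\[
\E\frac{\|Ry\|_1}{4m}\ge\frac{\lambda}{3600K}\ge c\gamma^5.
\]
This random variable lies in $[0,1]$, so it is at least $c\gamma^5/2$ with probability at least $c\gamma^5/2$. As $\gamma\ge1/(2L)$, one of the $CL^6$ candidates succeeds, except with probability at most $n^{-4}/2$. This proves \eqref{eq:search}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

We hide random information in $W$ at infinitely many scales. A code must pay for this information, whereas $P_n$ already knows it.

\paragraph{One scale.}
Write $\rho:=\rho_n$. Choose $\omega_n\to\infty$ so slowly that $\alpha:=\omega_n/\log(1/\rho)$ satisfies $\alpha\to0$ and $\alpha\rho\,\Phi(1/\rho)\to0$. Put
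\[
b:=\lceil\rho^{-1/2}\rceil,\qquad q:=\lceil n\sqrt{\alpha\rho b}\rceil,\qquad N:=\lfloor q^2/b\rfloor.
\]
Since $\rho\ge c/n$, we have $b=O(\sqrt n)$ and $q\ge cn^{3/4}/\sqrt{\log n}$. Therefore
\[
q/n\to0,\qquad N\sim2\alpha\barmn,\qquad q\log n=o(N).
\]
The \emph{gadget at scale $n$} uses disjoint intervals $I_1,\dots,I_q,I_1',\dots,I_q'$ of length $1/n$. Fix $N$ disjoint groups of $b$ pairs in $[q]^2$, and choose one pair from each group, uniformly and independently. For each chosen pair $(i,j)$, set $W=1/\rho$ on $I_i\times I_j'$ and on its transpose. The gadget has a deterministic mass, asymptotic to $2\alpha$. Its rectangles contribute $(2+o(1))\alpha\rho\,\Phi(1/\rho)$ to $\int\Phi(W)$.

For $u\in[n]$, let $Y_u$ name the gadget interval that contains $X_u$, with $Y_u=0$ if there is none. Let $P_Y$ be the law of $Y=(Y_1,\dots,Y_n)$. Its entropy is at most $2q(1+\log n)=o(N)$. By Markov's inequality, $-\log P_Y(Y)\le N$ with probability tending to one.

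Call an interval occupied if it contains one of $X_1,\dots,X_n$. The occupancy indicators have mean at least $1-1/e$ and are negatively correlated. By Chebyshev's inequality, with probability tending to one, at least half of the $I_i$ and half of the $I'_j$ are occupied. Let $Z$ count the chosen pairs whose two intervals are both occupied. Given such a $Y$, the variable $Z$ is a sum of independent indicators with mean at least $N/4-1$. Hence the event
\[
\mathcal E_n:=\{-\log P_Y(Y)\le N\text{ and }Z\ge N/5\}
\]
has probability tending to one. This probability depends only on $n$.

\paragraph{All scales.}
Choose $n_1<n_2<\cdots$ growing fast enough for the following to hold. The probabilities of the complements of the $\mathcal E_{n_i}$ are summable, and so are the contributions of the gadgets to $\int\Phi(W)$. Their total length and their total mass are each at most $1/2$. Place independent gadgets at these scales on disjoint parts of $[0,1/2]$. On $(1/2,1]^2$, let $W$ be the deterministic constant that makes $\int W=1$, and let $W$ vanish everywhere else. Then $\int\Phi(W)<\infty$ for every outcome of the choices.

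Fix $n=n_i$. Let $\mathcal F$ consist of $Y$ and the choices in all the other gadgets. There are no edges between the vertices with $Y_u=0$ and the remaining vertices. Given $\mathcal F$, the graph on the former set is independent of the choices at scale $n$. The graph on the latter set is determined by $Y$ and those choices, and it reveals $Z$ of them. Write $P_n$ for the law of the graph given $W$, and $P$ for the law in which $W$ is also random. Then
\[
P(\Gn\mid\mathcal F)\le b^{-Z}P_n(\Gn\mid Y)\le\frac{b^{-Z}P_n(\Gn)}{P_Y(Y)}.
\]
Apply Lemma~\ref{lem:barron} conditionally on $\mathcal F$, and then the Borel--Cantelli lemma. Almost surely, for all large $i$,
\[
\mathcal R_n(\tilde f)\ge Z\log b+\log P_Y(Y)-4\log n\ge N\Big(\frac{\log b}5-2\Big)\ge\frac{\omega_n\barmn}{6}.
\]
By Fubini's theorem, there is a fixed outcome $W$ for which $\mathcal R_n(\tilde f)/\barmn\to\infty$ a.s.\ along $(n_i)$. For this $W$, Lemma~\ref{lem:barron} and Jensen's inequality bound the mean of the negative part of $\mathcal R_n(\tilde f)$ by $\log(1+n^2)=o(\barmn)$. Fatou's lemma then gives $\E\,\mathcal R_n(\tilde f)/\barmn\to\infty$ along the same subsequence. \qed

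\begin{thebibliography}{99}
\small

\bibitem{Abbe} E. Abbe. Graph compression: the effect of clusters. In \emph{Proc. 54th Allerton Conference}, 2016.

\bibitem{ALO} Z. Allen-Zhu, Y. T. Lee and L. Orecchia. Using optimization to obtain a width-independent, parallel, simpler, and faster positive SDP solver. In \emph{Proc. SODA}, 2016.

\bibitem{AN} N. Alon and A. Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.}, 35:787--803, 2006.

\bibitem{AK} S. Arora and S. Kale. A combinatorial, primal-dual approach to semidefinite programs. \emph{J. ACM}, 63(2), 2016.

\bibitem{Barron} A. R. Barron. \emph{Logically Smooth Density Estimation}. PhD thesis, Stanford University, 1985.

\bibitem{BWWW} A. Bhatt, Z. Wang, C. Wang and L. Wang. Universal graph compression: stochastic block models. arXiv:2006.02643.

\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields}, 163:149--222, 2015.

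\bibitem{BCCG} C. Borgs, J. T. Chayes, H. Cohn and S. Ganguly. Consistent nonparametric estimation for heavy-tailed sparse graphs. arXiv:1508.06675.

\bibitem{CS} Y. Choi and W. Szpankowski. Compression of graphical structures: fundamental limits, algorithms, and experiments. \emph{IEEE Trans. Inform. Theory}, 58:620--638, 2012.

\bibitem{Cover} T. M. Cover. Enumerative source encoding. \emph{IEEE Trans. Inform. Theory}, 19:73--77, 1973.

\bibitem{Davisson} L. D. Davisson. Universal noiseless coding. \emph{IEEE Trans. Inform. Theory}, 19:783--795, 1973.

\bibitem{DKMZ} A. Decelle, F. Krzakala, C. Moore and L. Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E}, 84:066106, 2011.

\bibitem{DA20} P. Delgosha and V. Anantharam. Universal lossless compression of graphical data. \emph{IEEE Trans. Inform. Theory}, 66:6962--6976, 2020.

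\bibitem{DA21} P. Delgosha and V. Anantharam. A universal lossless compression method applicable to sparse graphs and heavy-tailed sparse graphs. arXiv:2107.08350.

\bibitem{DA23} P. Delgosha and V. Anantharam. A universal low complexity compression algorithm for sparse marked graphs. arXiv:2301.05742. Presented in part at ISIT 2020.

\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{JST} F. G. Jeronimo, S. Srivastava and M. Tulsiani. Near-linear time decoding of Ta-Shma's codes via splittable regularity. In \emph{Proc. STOC}, 2021.

\bibitem{KN} B. Karrer and M. E. J. Newman. Stochastic blockmodels and community structure in networks. \emph{Phys. Rev. E}, 83:016107, 2011.

\bibitem{LT} E. H. Lieb and W. E. Thirring. Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities. In \emph{Studies in Mathematical Physics}, Princeton University Press, 1976.

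\bibitem{Mehrdad} B. Mehrdad. An $L\log L$ theory of sparse graph convergence. arXiv:2611.02187.

\bibitem{Peixoto} T. P. Peixoto. Parsimonious module inference in large networks. \emph{Phys. Rev. Lett.}, 110:148701, 2013.

\bibitem{RBN} H. Reittu, F. Bazs\'o and I. Norros. Regular decomposition: an information and graph theoretic approach to stochastic block models. arXiv:1704.07114.

\bibitem{Serfling} R. J. Serfling. \emph{Approximation Theorems of Mathematical Statistics}. Wiley, 1980.

\bibitem{SO} A. Skeja and S. C. Olhede. Entropy of exchangeable random graphs. arXiv:2302.01856.

\bibitem{Tao} T. Tao. Szemer\'edi's regularity lemma revisited. \emph{Contrib. Discrete Math.}, 1:8--28, 2006.

\bibitem{ZL} J. Ziv and A. Lempel. Compression of individual sequences via variable-rate coding. \emph{IEEE Trans. Inform. Theory}, 24:530--536, 1978.

\end{thebibliography}

\end{document}
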